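# A short proof of the sharp estimate for the first eigenvalue of the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $p\in(1,\infty)$. Throughout, $M$ is a compact connected Riemannian manifold of dimension $n$ and diameter $d$. Its boundary is either empty, or $C^2$ and convex (nonnegative second fundamental form), with outer normal $\hat n$. Write $s^{(p-1)}=|s|^{p-2}s$, and let $\lambda_{1,p}$ be the least $\lambda>0$ for which

$$
\Delta_p u=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)=-\lambda u^{(p-1)}\ \text{ on } M,\qquad \langle\nabla u,\hat n\rangle=0\ \text{ on }\partial M \tag{1.1}
$$

has a nonzero weak solution.

Let $k\in\mathbb R$ satisfy $kd^2<\pi^2$, which is automatic if $k\le0$. The solution of $\ddot\tau=-k\tau$, $\tau(0)=1$, $\dot\tau(0)=0$ is even and positive on $[-d/2,d/2]$. Denote by $\bar\lambda(n,k,d)$ the first positive Neumann eigenvalue on this interval of

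$$
\frac{d}{dt}\big(\tau^{n-1}\dot w^{(p-1)}\big)+\mu\,\tau^{n-1}w^{(p-1)}=0 . \tag{1.2}
$$

We reprove the main theorem on the spectral gap in Valtorta's thesis [V, Sections 3.3 and 3.4], together with its equality case. The chapters of [V] on potential theory and critical sets are independent of it and are not treated here.

**Theorem 1.1.** *If $\operatorname{Ric}\ge(n-1)k$, then $\lambda_{1,p}\ge\bar\lambda(n,k,d)$. In particular, if $\operatorname{Ric}\ge0$,*

$$
\frac{\lambda_{1,p}}{p-1}\ge\Big(\frac{\pi_p}{d}\Big)^p,\qquad \pi_p=\frac{2\pi}{p\sin(\pi/p)} . \tag{1.3}
$$

**Theorem 1.2.** *If $\operatorname{Ric}\ge0$, equality holds in (1.3) if and only if $M$ is a circle or a segment. In that case every first eigenfunction satisfies $\max u=-\min u$.*

**Known proofs.** For $p=2$, estimate (1.3) is due to Zhong and Yang [ZY], and its equality case to Hang and Wang [HW]. For general $p$, Valtorta ($k=0$) and Naber and Valtorta [NV] ($k<0$) extended the method of Kröger [Kr] and Bakry and Qian [BQ]. They use a $p$-Bochner formula, followed by comparison theorems for gradients, volumes, maxima and diameters over several families of models.

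A second route decomposes $M$ into needles and then solves a weighted problem in one dimension. See [FNT] for convex domains and [Kl, CM, Ca] for curved spaces, where the decomposition rests on $L^1$ optimal transport.

The shortest proof for $p=2$ is that of Andrews and Clutterbuck [AC], who compare $u(y)-u(x)$ with a function of the distance. It is related to the coupling method of [CW], and has an elliptic version [ZW]. Andrews [An, Section 8] extended it to $1<p\le2$. In elliptic form that argument needs
$$a^{(p-1)}-b^{(p-1)}\le2\big((a-b)/2\big)^{p-1}\qquad\text{for } a>b,$$
which fails for $p>2$. In that range Li and Wang [LW] return to gradient comparison and the analysis of a family of models.

**Comparison of the techniques.** We use the variations of [AC], but replace the difference by a product. We maximize

$$
\frac{-u(x)\,u(y)}{w\big(\operatorname{dist}(x,y)/2\big)^2},
$$

where $w$ is a positive increasing solution of (1.2). The equation for $\log|u|$ involves only its derivatives, and at a maximum the gradients of $\log|u|$ at $x$ and $y$ have the same nonzero length. The two equations can therefore be added, for every $p$ and $k$.

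No Bochner formula or gradient comparison is needed, and the values $\max u$ and $\min u$ do not enter the estimate. The maximum also automatically avoids the zeros and critical points of $u$, where regularity is lost. To our knowledge this choice of two point function is new. The logarithmic substitution itself is classical.

**Editorial note.** For a manifold without boundary, the whole proof of Theorem 1.1 consists of Lemmas 2.2, 2.4, 2.5 and Section 3.1. Section 3.2 adds the boundary, and Section 4 obtains Theorem 1.2 from the same computation.

## 2. Technical tools

**Notation.** We fix a nonzero solution $u$ of (1.1) with $\lambda=\lambda_{1,p}$. It changes sign, because $\int_Mu^{(p-1)}=0$. Set

$$
v=\log|u|,\qquad \Omega=\{u<0\}\times\{u>0\},\qquad r(x,y)=\tfrac12\operatorname{dist}(x,y).
$$

Thus $0<r\le d/2$ on $\Omega$. The Hessian of a function $f$ is $H_f$. Where $\nabla f\neq0$ we put

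$$
P_f(h)=|\nabla f|^{p-2}\Delta h+(p-2)|\nabla f|^{p-4}H_h(\nabla f,\nabla f),\qquad Q(f)=\Delta_pf+(p-1)|\nabla f|^p .
$$

The operator $P_f$ is elliptic, and $P_f(f)=\Delta_pf$.

**Regularity.** The function $u$ is $C^1$ up to the boundary [To, Li]. By elliptic regularity it is smooth at the points of

$$
W=\{u\neq0,\ \nabla u\ne0\}
$$

that are not on $\partial M$. Since $\Delta_p(e^v)=e^{(p-1)v}Q(v)$, at those points

$$
Q(v)=-\lambda . \tag{2.1}
$$

### 2.1 One dimensional model

The initial value problem for (1.2) has a unique solution on any interval where $\tau>0$, and this solution depends continuously in $C^1$ on $\mu$ and on the data [DR, Section 1.1].

For $k=0$ the solutions are $A\sin_p(\alpha t+B)$, with $\mu=(p-1)\alpha^p$. On $[-\pi_p/2,\pi_p/2]$ the function $\sin_p$ is the inverse of $s\mapsto\int_0^s(1-|\sigma|^p)^{-1/p}d\sigma$, and it is extended by $\sin_p(\pi_p-t)=\sin_pt$ and $2\pi_p$-periodicity. Hence $\bar\lambda(n,0,d)=(p-1)(\pi_p/d)^p$.

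**Definition 2.1.** A *$\mu$-model* on $[a,b]\subset[0,d/2]$ is a smooth function $\psi$, defined near $[a,b]$, such that $\dot\psi>0$ and

$$
\dot\psi^{p-2}\Big((p-1)\ddot\psi+(n-1)\frac{\dot\tau}{\tau}\dot\psi\Big)+(p-1)\dot\psi^p=-\mu . \tag{2.2}
$$

Equivalently, $\psi=\log w$ for a solution of (1.2) with $w>0$ and $\dot w>0$.

**Lemma 2.2.** *For $0\le\mu<\bar\lambda$ there is a $\mu$-model on $[0,d/2]$.*

*Proof.* Let $w_\mu$ be the odd solution of (1.2) with $\dot w_\mu(0)=1$. The set of $\mu\in[0,\bar\lambda)$ for which $\dot w_\mu>0$ on $[0,d/2]$ is open and contains $0$.

It is also closed. At a limit point $\mu>0$ we have $w_\mu\ge0$ on $[0,d/2]$, so $\tau^{n-1}\dot w_\mu^{(p-1)}$ is nonnegative and nonincreasing there. It cannot vanish at $d/2$, since $\mu$ is not a Neumann eigenvalue.

So the set is all of $[0,\bar\lambda)$. Now change the initial value $w(0)=0$ to a small positive number and take the logarithm. ∎

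### 2.2 Shortest paths

Shortest paths in a manifold with boundary are $C^1$ [AA], and they are geodesics away from $\partial M$. Fix a nonnegative $\rho\in C^2(M)$ which near $\partial M$ is the distance from $\partial M$. If $\partial M=\emptyset$, take $\rho=0$. The next lemma is well known, see for instance [BCGS].

**Lemma 2.3.** *A geodesic coming from the interior cannot reach $\partial M$ tangentially. Hence a shortest path starting at an interior point can meet $\partial M$ only at its other end, and only transversally.*

*Proof.* Convexity gives $H_\rho\le0$ on $\partial M$. The Riccati equation along normal geodesics then gives $H_\rho\le C\rho$ near $\partial M$. So along a geodesic $\rho\ge0$ and $\ddot\rho\le C\rho$. If $\rho=\dot\rho=0$ at the first contact, Gronwall's inequality forces $\rho=0$ at slightly earlier times, which is absurd. The second claim follows because a $C^1$ path in $M$ is tangent to $\partial M$ at any contact other than its ends. ∎

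### 2.3 Two point comparison

Given functions $f$ and $\psi$, define

$$
Z_f(x,y)=f(x)+f(y)-2\psi\big(r(x,y)\big).
$$

In the next two lemmas $(x,y)$ is a local maximum of $Z_f$ with $x\ne y$. We write $r=r(x,y)$, and $\gamma:[-r,r]\to M$ is a unit speed shortest path from $x$ to $y$.

**Lemma 2.4.** *Let $f$ and $\psi$ be $C^1$, with $\dot\psi\ge0$. Assume $\langle\nabla f,\hat n\rangle\le0$ at whichever of $x,y$ lies on $\partial M$. Then*

$$
\nabla f(y)=\dot\psi(r)\,\dot\gamma(r),\qquad\nabla f(x)=-\dot\psi(r)\,\dot\gamma(-r). \tag{2.3}
$$

*Proof.* We may move $y$ within $M$ with initial velocity $\nabla f(y)$. As the distance is $1$-Lipschitz, this gives $|\nabla f(y)|\le\dot\psi(r)$. Moving $y$ backwards along $\gamma$ gives $\langle\nabla f(y),\dot\gamma(r)\rangle\ge\dot\psi(r)$. The first identity follows, and the second is symmetric. ∎

**Lemma 2.5 (Two point comparison).** *Assume $\operatorname{Ric}\ge(n-1)k$. Let $\psi$ be a $\mu$-model, let $x,y\notin\partial M$, and let $f$ be $C^2$ near $x$ and $y$. Then*

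$$
Q(f)(x)+Q(f)(y)\le-2\mu .
$$

*Proof.* By Lemma 2.3, $\gamma$ is a geodesic in the interior. For a vector field $V$ along $\gamma$, let $\gamma_s=\exp_\gamma(sV)$ and let $L(s)$ be its length. Since $\psi$ is increasing,
$$f(\gamma_s(-r))+f(\gamma_s(r))-2\psi(L(s)/2)$$
has a local maximum at $s=0$. This holds whether or not $y$ is in the cut locus of $x$. The variation formulas for length give $I(V,V)\ge0$, where

$$
\begin{aligned}
I(V,V)={}&\frac{\ddot\psi(r)}2\Big(\langle V,\dot\gamma\rangle\Big|_{-r}^{r}\Big)^2+\dot\psi(r)\int_{-r}^r\Big(|\dot V^\perp|^2-\langle R(V,\dot\gamma)\dot\gamma,V\rangle\Big)dt\\
&-H_f(V,V)\big|_x-H_f(V,V)\big|_y .
\end{aligned} \tag{2.4}
$$

Take a parallel orthonormal frame $e_1,\dots,e_n=\dot\gamma$, and set

$$
V_i=\frac{\tau(t)}{\tau(r)}\,e_i\quad(i<n),\qquad V_n=\frac tr\,e_n .
$$

For $V_n$, the first line of (2.4) equals $2\ddot\psi(r)$. For $V_1,\dots,V_{n-1}$ the first term vanishes, and the integrals add up to at most

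$$
\frac{n-1}{\tau(r)^2}\int_{-r}^r(\dot\tau^2-k\tau^2)\,dt=2(n-1)\frac{\dot\tau(r)}{\tau(r)} . \tag{2.5}
$$

By (2.3), at both $x$ and $y$ we have $|\nabla f|=\dot\psi(r)$ and

$$
\Delta_pf=\dot\psi(r)^{p-2}\Big(\sum_{i<n}H_f(V_i,V_i)+(p-1)H_f(V_n,V_n)\Big).
$$

Together with (2.2), this gives

$$
0\le\dot\psi(r)^{p-2}\Big(\sum_{i<n}I(V_i,V_i)+(p-1)I(V_n,V_n)\Big)\le-2\mu-Q(f)(x)-Q(f)(y). \tag{2.6}
$$

∎

## 3. Sharp estimate

In this section $\operatorname{Ric}\ge(n-1)k$.

### 3.1 Manifolds without boundary

*Proof of Theorem 1.1 when $\partial M=\emptyset$.* Let $0\le\mu<\bar\lambda$, and let $\psi$ be the model of Lemma 2.2. Since $\psi$ is bounded, $Z_v\to-\infty$ as $u(x)u(y)\to0$. So $Z_v$ attains its maximum over $\Omega$ at some pair $(x,y)$, and $x\neq y$ because $u(x)<0<u(y)$.

By (2.3), $\nabla v\ne0$ at both points, so $v$ is smooth near them. Lemma 2.5 and (2.1) give $-2\lambda\le-2\mu$. Let $\mu\to\bar\lambda$. ∎

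### 3.2 Convex boundary

We push the maximum into the interior by a small perturbation, as is usual for Neumann problems in viscosity theory [CIL, Section 7]. We allow a general perturbation, since it will be used again in Section 4.

**Lemma 3.1.** *Let $\psi$ be a $\mu$-model on $[a,b]$, and let $K\subset\Omega\cap\{a\le r\le b\}$ be compact. There is a constant $C$ with the following property. Suppose $f=v+h$ and $Z_f$ has a local maximum at $(x,y)\in K$. Suppose that $h$ is $C^2$ near $x$ and $y$, that $|\nabla h|+|H_h|\le1/C$ at these points, and that $\langle\nabla h,\hat n\rangle<0$ at whichever of them lies on $\partial M$. Then*

$$
\sum_{z=x,y}\big(P_f(h)-C|\nabla h|\big)(z)\le2(\lambda-\mu). \tag{3.1}
$$

*Proof.* If $y\in\partial M$, then $\langle\dot\gamma(r),\hat n\rangle\ge0$ while $\langle\nabla f(y),\hat n\rangle<0$, contradicting (2.3). So $y$ is interior, and likewise $x$. At these points $|\nabla f|=\dot\psi(r)$, and hence also $|\nabla v|$, lies between positive constants independent of $h$. In particular $v$ is smooth near them.

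Apply $I(V,V)\ge0$ to $V=\frac{r\pm t}{2r}\,e$, with $e$ a parallel unit field. As $r$ is bounded below on $K$, this bounds $H_f$, and so $H_v$, from above at $x$ and $y$. By (2.1), a trace of $H_v$ with uniformly elliptic coefficients is bounded. Therefore $|H_v|$ is bounded at $x$ and $y$, independently of $h$. It follows that at both points

$$
Q(f)=P_f(h)+P_f(v)+(p-1)|\nabla f|^p\ge P_f(h)+Q(v)-C|\nabla h| .
$$

Now use Lemma 2.5 and (2.1). ∎

**Corollary 3.2.** *Let $\psi$ be a $\mu$-model on $[a,b]$ with $\mu>\lambda$. If $\Omega\cap\{a\le r\le b\}$ is nonempty, then the maximum of $Z_v$ over this set is attained at a pair with $r\in\{a,b\}\setminus\{0,d/2\}$.*

*Proof.* The maximizing pairs form a nonempty compact set. Suppose the claim fails. Since $0<r\le d/2$ on $\Omega$, this set then has a compact neighborhood $K$ in $M\times M$ contained in $\Omega\cap\{a\le r\le b\}$. For small $\epsilon>0$, the function $Z_{v+\epsilon\rho}$ has a local maximum in $K$. Letting $\epsilon\to0$ in (3.1) gives $\lambda\ge\mu$, a contradiction. ∎

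*Proof of Theorem 1.1.* If $\lambda<\mu<\bar\lambda$, the model of Lemma 2.2 contradicts Corollary 3.2 with $[a,b]=[0,d/2]$. ∎

**Remark 3.3.** For $k\le0$ and $n\geq2$, sharpness is shown by the examples of [V]. The warped products $[-d/2,d/2]\times_{\epsilon\tau}S^{n-1}$ have $\operatorname{Ric}\ge(n-1)k$ and convex boundary. They admit $\bar\lambda(n,k,d)$ as an eigenvalue, and their diameters tend to $d$ as $\epsilon\to0$.

**Remark 3.4.** The curvature hypothesis enters only in (2.5). Suppose $M$ is Kähler of complex dimension $m$, with holomorphic sectional curvature at least $4\kappa_1$ and orthogonal Ricci curvature at least $2(m-1)\kappa_2$, and that $\max\{4\kappa_1,\kappa_2\}\,d^2<\pi^2$. Write $\tau_k$ for $\tau$. As in [WZ], take $e_1=J\dot\gamma$, and use $\tau_{4\kappa_1}$ in $V_1$ and $\tau_{\kappa_2}$ in $V_2,\dots,V_{n-1}$. The same proof gives Theorem 1.1 with the weight $\tau_{4\kappa_1}\tau_{\kappa_2}^{2m-2}$ in place of $\tau^{n-1}$. This estimate is proved in [WZ] for $p\le2$ and left open there for $p>2$.

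## 4. Characterization of equality

As in [HW] and [V], the plan is to find a cylinder of height $d$ in $M$ and to show that it makes the diameter too large unless $n=1$. Here the cylinder comes from the maximum set of $Z_v$.

Assume $\operatorname{Ric}\ge0$ and equality in (1.3). Scale the metric so that $d=\pi_p$ and $\lambda=p-1$. From now on $\psi=\log\sin_p$. This function is $C^1$ on $(0,d/2]$, satisfies $\dot\psi(d/2)=0$, and is a $\lambda$-model on compact subintervals of $(0,d/2)$.

**Lemma 4.1.** *The function $Z_v$ attains its supremum over $\Omega$ at a pair with $r=d/4$.*

*Proof.* For small $\epsilon>0$, let $\psi_\pm(t)=\psi((1+\epsilon)t\pm\epsilon d)$ and $\mu=(1+\epsilon)^p\lambda$. Then $\psi_+$ is a $\mu$-model on $[0,d/4]$, and $\psi_-$ is a $\mu$-model on $[d/4,d/2]$. Given $(x,y)\in\Omega$, choose the sign according to the interval containing $r(x,y)$. By Corollary 3.2,

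$$
v(x)+v(y)-2\psi_\pm(r(x,y))\le\max_{(x',y')\in\Omega\cap\{r=d/4\}}\big(v(x')+v(y')\big)-2\psi_\pm(d/4).
$$

Let $\epsilon\to0$. ∎

Multiply $u$ by a positive constant so that $\max Z_v=0$. Then

$$
-u(x)u(y)\le\sin_p^2\big(r(x,y)\big)\quad\text{on }\Omega. \tag{4.1}
$$

Call a pair in $\Omega$ *extremal* if equality holds. By (2.3), such a pair satisfies $|\nabla v(x)|=|\nabla v(y)|=\dot\psi(r)$. So both of its points lie in $W$ if $r<d/2$, and neither does if $r=d/2$.

Let $E$ be the set of points of $W$ that belong to an extremal pair. It is nonempty by Lemma 4.1.

**Lemma 4.2.** *The set $E$ is a union of connected components of $W$.*

*Proof.* By symmetry we work in $\{u>0\}$. If $y$ stays in a compact subset of $\{u>0\}$, then $r$ is bounded below, so $Z_v(x,y)\to-\infty$ uniformly as $u(x)\to0$. This shows that $E$ is closed in $W$.

We now follow Hopf's proof of the strong maximum principle. Suppose that a component $U$ of $W$ meets $E$ but is not contained in it. Then there are $y_0\in E\cap U$ and a $C^2$ function $\eta$ near $y_0$ with

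$$
\eta(y_0)=0,\qquad\nabla\eta(y_0)\ne0,\qquad\eta<0\ \text{ on }E\setminus\{y_0\},\qquad\langle\nabla\eta,\hat n\rangle<0\ \text{ on }\partial M .
$$

Indeed, there are two cases.

- If $E$ meets the connected set $U\setminus\partial M$, it does so in a proper closed subset. Choose a small closed ball $\overline B_s(z)\subset U\setminus\partial M$ that meets $E$ only at one point $y_0$ of its boundary sphere, and put $\eta=s^2-\operatorname{dist}(z,\cdot)^2$.
- Otherwise $E\cap U\subset\partial M$. Choose any $y_0\in E\cap U$, and put $\eta(y)=\rho(y)-|y-y_0|^2$ in local coordinates.

For $A>0$, the function $\eta_A=\eta+A\eta^2$ has the same four properties on a small compact neighborhood $D\subset U$ of $y_0$. Set $h=\epsilon\eta_A$ on $D$ and $h=\epsilon^2\rho$ on $\{u<0\}$. Let $(x_\epsilon,y_\epsilon)$ maximize $Z_{v+h}$ over $\{u<0\}\times D$.

This maximum is nonnegative, while $Z_v\le0$. Hence, as $\epsilon\to0$,
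$$Z_v(x_\epsilon,y_\epsilon)\to0,\qquad \eta_A(y_\epsilon)\ge-\epsilon\max\rho .$$
So every limit of $(x_\epsilon,y_\epsilon)$ is an extremal pair of the form $(x,y_0)$. These pairs have a compact neighborhood $K\subset\Omega\cap\{r<d/2\}$ that does not depend on $A$. For small $\epsilon$, the pair $(x_\epsilon,y_\epsilon)$ is a local maximum lying in $K$.

Apply (3.1) with $\mu=\lambda$, divide by $\epsilon$, and let $\epsilon\to0$. The terms at $x_\epsilon$ disappear. At $y_0$ we have $\nabla\eta_A=\nabla\eta$ and $H_{\eta_A}=H_\eta+2A\,d\eta\otimes d\eta$. By the uniform ellipticity of $P_f$, we obtain $A|\nabla\eta(y_0)|^2\le C'$ with $C'$ independent of $A$. This is false for large $A$. ∎

In particular $E^\circ=E\setminus\partial M$ is open and nonempty. Let $X=\nabla u/|\nabla u|$.

**Lemma 4.3.** *The field $X$ is parallel on $E^\circ$. Each point of $E^\circ$ lies on a geodesic $\gamma:(-d/2,d/2)\to M\setminus\partial M$ such that $u(\gamma(t))=\sin_pt$, and such that $\gamma(t)\in E^\circ$ and $\dot\gamma(t)=X$ for $t\ne0$.*

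*Proof.* Take an extremal pair $(x,y)$ with one point in $E^\circ$, and a shortest path $\gamma:[-r,r]\to M$ from $x$ to $y$. By (2.3), $\dot\gamma=X$ at both ends. Since $X$ is tangent to $\partial M$, Lemma 2.3 shows that all of $\gamma$ is interior.

For $f=v$ and $\mu=\lambda$, the right side of (2.6) is zero. Since $\tau=1$, we get $I(e_i,e_i)=0$ for $i<n$. The form $I$ is nonnegative, so for every $V$

$$
0=-I(e_i,V)=\dot\psi(r)\int_{-r}^r\langle R(e_i,\dot\gamma)\dot\gamma,V\rangle\,dt+H_v(e_i,V)\big|_x+H_v(e_i,V)\big|_y .
$$

Shrinking the support of $V$ to one end gives $H_v(e_i,\cdot)=0$ at $x$ and at $y$. This says that $\nabla X=0$ there, so $X$ is parallel on $E^\circ$.

The integral curves of $X$ through $x$ and $y$ are therefore parts of the geodesic $\gamma$, extended if necessary. As long as they stay in $E^\circ$, equation (2.1) shows that $g(t)=v(\gamma(\pm t))$ solves
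$$(p-1)\big(\dot g^{p-2}\ddot g+\dot g^p\big)=-\lambda,\qquad \dot g(r)=\dot\psi(r).$$
Hence $g-\psi$ is constant.

For $0<t<d/2$ these curves thus cannot reach a zero of $u$ or of $\nabla u$. By Lemma 2.3 they cannot reach $\partial M$. By Lemma 4.2 they stay in $E^\circ$ for all such $t$.

We conclude that $u(\gamma(t))=c_\pm\sin_pt$ for $0<\pm t<d/2$, with $c_\pm>0$. Extremality gives $c_+c_-=1$, and differentiability at $t=0$ gives $c_+=c_-$. ∎

*Proof of Theorem 1.2.* On a circle or a segment, $\sin_p(\pi_pt/d)$ is an eigenfunction, so equality holds in (1.3).

Conversely, assume equality. By Lemma 4.3 and continuity, $u$ takes the values $\pm1$. Then (4.1) gives $\max u=-\min u=1$, and it also shows that the sets $S_\pm=\{u=\pm1\}$ satisfy

$$
\operatorname{dist}(S_-,S_+)=d. \tag{4.2}
$$

**The cylinder.** Let $\theta=\sin_p^{-1}(u)\in[-d/2,d/2]$, and let $\Gamma$ be the closure of $E^\circ$ in $\{|u|<1\}\setminus\partial M$. By Lemma 4.3, $\nabla\theta=X$ on $E^\circ$. So $|\nabla\theta|=1$ on $\Gamma$, and $\Gamma\setminus\{u=0\}=E^\circ$ by Lemma 4.2.

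Let $N=\Gamma\cap\{u=0\}$. Near a point of $N$, the zero set of $u$ is a $C^1$ hypersurface cutting a neighborhood into two connected halves contained in $W$. Both halves meet $E$, because the geodesics of Lemma 4.3 cross the zero set. So both lie in $E$, and $\Gamma$ is open.

The field $\nabla\theta$ is continuous on $\Gamma$ and parallel off the hypersurface $N$, hence parallel on $\Gamma$. By Lemma 4.3, its flow identifies $\Gamma$ isometrically with $N\times(-d/2,d/2)$, with $\theta$ as the second coordinate.

**The diameter.** Suppose $n\ge2$, so that $N$ is infinite. Fix $z\in N$, and choose $z'\in N$ different from $z$ and from the at most two points $\exp_z(\pm d\,\nabla\theta)$. Put $x=(z,-t)$ and $y=(z',t)$, with $0<t<d/2$ so close to $d/2$ that
$$4t^2+\operatorname{dist}_N(z,z')^2>d^2 .$$

A shortest path $\sigma$ from $x$ to $y$ is an interior geodesic of length at most $d$, so it must leave $\Gamma$. Its first and last points $q,q'$ outside $\Gamma$ belong to $S_-\cup S_+$. By (4.2) they belong to the same one of these two sets.

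The arcs of $\sigma$ from $x$ to $q$ and from $q'$ to $y$ therefore have total length at least
$$|\theta(q)+t|+|\theta(q)-t|=d .$$
Hence $q=q'$, and both arcs are tangent to $\pm\nabla\theta$. Since $\sigma$ is a geodesic, the flow lines through $z$ and $z'$ continue each other at $q$. This means $z'=\exp_z(\pm d\,\nabla\theta)$, which was excluded.

Thus $n=1$, and $M$ is a circle or a segment. ∎
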